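\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\lie}{\mathfrak g}
\newcommand{\free}{\mathfrak f}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of uniform Gaussian bounds]{A short proof of the uniform Gaussian bounds for subelliptic heat kernels on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capogna, Citti and Manfredini proved that the heat kernels of the Riemannian metrics $\sigma_\e$ approximating a Carnot group satisfy Gaussian bounds, with all their derivatives, uniformly as $\e\to0$. We give a short proof of their result, including the Lipschitz dependence on the coefficients and the convergence to the sub-Riemannian kernel. All these kernels are linear projections of one function on a free nilpotent group, and the triangle inequality shows that Gaussians project to Gaussians. The constants depend only on the dimension, the step and the ellipticity. We also show that the accompanying gradient bound for the total variation flow holds on uniformly convex domains and can fail on convex ones.
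\end{abstract}
\maketitle

\section{Introduction}

The total variation flow comes from image denoising \cite{ROF}, and its version for graphs is a natural way of producing minimal surfaces. Over a Carnot group $G$ the flow is degenerate parabolic. Capogna, Citti and Manfredini \cite{CCM} approach it through Riemannian metrics $\sigma_\e$ that collapse to the sub-Riemannian one, and so they need linear estimates that survive the limit $\e\to0$. Their main result, \cite[Proposition 2.2]{CCM}, supplies such estimates for the heat kernel.\footnote{Statements and numbering of \cite{CCM} are those of the December 2012 preprint.} The purpose of this paper is to prove it more simply. We know of two earlier routes.

(a) The proof in \cite{CCM}, modelled on \cite{CM} and extended to H\"ormander vector fields in \cite{CC16}, lifts the operator to $G\times G$. It then changes variables in an $\e$-dependent way and compares explicit gauges, relying on a uniform ball-box theorem. The dependence on the coefficients takes a second lifting and a Baker--Campbell--Hausdorff computation.

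(b) The two-sided bound also follows from uniform doubling and Poincar\'e inequalities, through the parabolic Harnack theory of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC}. For these inequalities see \cite{CCR} and, for all left-invariant geometries on a nilpotent group, the recent paper of Eldredge, Gordina and Saloff-Coste \cite{EGS}. This route does not by itself give the higher derivatives or the dependence on the coefficients.

\medskip
Our proof has two steps.
\begin{enumerate}
\item We lift to a free nilpotent group with one generator for \emph{each} field of the Riemannian frame. The lifted kernel does not involve $\e$, and its dependence on the coefficients is handled by the chain rule (Lemma \ref{lifted}).
\item We show that a Gaussian projects to a Gaussian, by integrating one pointwise inequality in each of its two variables (Lemma \ref{project}).
\end{enumerate}
The volume of the $\sigma_\e$-balls is never estimated, and no uniform doubling, Poincar\'e or Harnack inequality is used. The only estimate we quote is the classical bound \eqref{classical}, for one operator on one Carnot group at time $1$. It contains no parameter, and estimates of this kind are also the starting point of \cite{CCM}.

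The tools have a history. Transference from a free nilpotent group appears in \cite{NRS} and \cite[Chapter IV]{VSC}. It is applied to derivatives of heat kernels in \cite{ERS}, and to a family of quotients related by dilations in \cite{CR}. Heat kernel bounds are pushed down along fibres in \cite{Du} and \cite{BB}. The use of automorphisms to vary the coefficients is due to Bonfiglioli, Lanconelli and Uguzzoni (see \cite{BLU}) and occurs in \cite{CCM}. Lemma \ref{project} is a Gaussian variant of Guivarc'h's argument that doubling passes to quotients \cite[Lemme 1.1]{Gu}. Our contribution is to arrange these ideas so that the whole theorem follows from two short lemmas.

\subsection{Carnot group structure}
Let $G$ be a Carnot group of dimension $n$ and step $r$, with Lie algebra $\lie=V^1\oplus\dots\oplus V^r$. We identify $G$ with $\lie$ by the exponential map. Then the identity is $0$ and Lebesgue measure is bi-invariant. Fix a basis $X_1,\dots,X_n$ of left-invariant fields adapted to the layers, with $X_1,\dots,X_m$ spanning $V^1$. For $\e\ge0$ put
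\[
(X_1^\e,\dots,X_n^\e)=(X_1,\dots,X_m,\e X_{m+1},\dots,\e X_n),
\qquad \nabla_\e=(X_1^\e,\dots,X_n^\e).
\]
For $I=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, $k\ge0$, write $X_I^\e=X_{i_1}^\e\cdots X_{i_k}^\e$.

Let $d_\e(x,x')$ be the infimum of $\int_0^1|\alpha|$ over the curves from $x$ to $x'$ with $\gamma'=\sum_i\alpha_iX_i^\e(\gamma)$. We call $\alpha$ the control of $\gamma$. For $\e>0$, $d_\e$ is the distance of the metric $\sigma_\e$ in which the $X_i^\e$ are orthonormal, and $d_0$ is the Carnot--Carath\'eodory distance. The balls of $d_\e$ are denoted $B_\e(x,R)$.

\subsection{The heat kernels}
For $\Lambda\ge1$ let $M_\Lambda$ be the set of symmetric $n\times n$ matrices $A=(a_{ij})$ with $\Lambda^{-1}\Id\le A\le\Lambda\Id$. Let $\G_{\e,A}$ be the heat kernel of
\[
L_{\e,A}=\p_t-\sum_{i,j=1}^na_{ij}X_i^\e X_j^\e .
\]
That is, for $\phi\in C_c(G)$ the function $\int_G\phi(xz^{-1})\G_{\e,A}(z,t)\,dz$ is the unique bounded solution of $L_{\e,A}u=0$ with initial value $\phi$. In particular $\G_{0,A}$ is the kernel of $\p_t-\sum_{i,j\le m}a_{ij}X_iX_j$.

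\begin{thrm}\label{main}
There are constants $C=C(n,r,\Lambda)$ and $C_{s,k}=C_{s,k}(n,r,\Lambda)$ such that, for all $\e\ge0$, $A,A'\in M_\Lambda$, $x\in G$, $t>0$, integers $s,k\ge0$ and $I\in\{1,\dots,n\}^k$,
\begin{gather}
C^{-1}\frac{e^{-Cd_\e(x,0)^2/t}}{|B_\e(0,\sqrt t)|}\le\G_{\e,A}(x,t)\le
C\frac{e^{-d_\e(x,0)^2/(Ct)}}{|B_\e(0,\sqrt t)|},\label{two}\\
|\p_t^sX_I^\e\G_{\e,A}(x,t)|\le C_{s,k}\,t^{-s-k/2}\,
\frac{e^{-d_\e(x,0)^2/(Ct)}}{|B_\e(0,\sqrt t)|},\label{der}\\
|\p_t^sX_I^\e(\G_{\e,A}-\G_{\e,A'})(x,t)|\le C_{s,k}\|A-A'\|\,t^{-s-k/2}\,
\frac{e^{-d_\e(x,0)^2/(Ct)}}{|B_\e(0,\sqrt t)|}.\label{lip}
\end{gather}
Moreover, for $0<t_0<t_1$ and $0\le\e\le1$,
\begin{equation}\label{conv}
\sup_{G\times[t_0,t_1]}|\p_t^sX_I^\e\G_{\e,A}-\p_t^sX_I^0\G_{0,A}|\le C'\e ,
\end{equation}
where $C'$ is independent of $\e$ and $A$. For these $\e$ and $t\in[t_0,t_1]$, the functions $\p_t^sX_I^\e\G_{\e,A}(\cdot,t)$ are dominated by a single integrable function on $G$.
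\end{thrm}

\begin{rmrk}
This contains \cite[Proposition 2.2]{CCM}, where the last two formulas are stated for horizontal $I$, for which $X_I^\e=X_I^0$, and without a rate. In \cite{CCM} the ellipticity in the non-horizontal directions is measured by two further fixed constants $C_1,C_2$, which we have absorbed into $\Lambda$. The bounds must depend on them, since for $\e>0$ the product $\G_{\e,A}(0,t)|B_\e(0,\sqrt t)|$ tends to $c_n(\det A)^{-1/2}$ as $t\to0$.
\end{rmrk}

\subsection{The total variation flow}
The application in \cite{CCM} concerns, for $0<\e\le1$ and $\varphi\in C^2(\bar\Om)$, the problem
\begin{equation}\label{flow}
\p_tu=\sum_{i=1}^nX_i^\e\Big(\frac{X_i^\e u}{\sqrt{1+|\nabla_\e u|^2}}\Big)
\ \text{ in }\Om\times(0,T),\qquad u=\varphi\ \text{ on the parabolic boundary}.
\end{equation}
Solutions are understood to be $C^2$ inside and continuous up to the parabolic boundary. Theorem 1.1 of \cite{CCM} asserts a bound on $\nabla_1u_\e$, uniform in $\e$, when $G$ has step two and $\Om$ is bounded and convex in exponential coordinates. This needs a stronger hypothesis. Call a convex $\Om$ \emph{uniformly convex} if there is $R$ such that each point of $\p\Om$ lies on the boundary of a Euclidean ball of radius $R$ containing $\Om$.

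\begin{prop}\label{gradient}
{\rm(i)} If $G$ has step two and $\Om$ is uniformly convex, then every solution $u_\e$ of \eqref{flow} satisfies $|\nabla_1u_\e|\le C(G,\Om,\|\varphi\|_{C^2(\bar\Om)})$.

{\rm(ii)} In the first Heisenberg group there are a smooth bounded convex $\Om$, a smooth $\varphi\ge0$ and $\theta>0$ such that every solution $u_\e$ of \eqref{flow} with $T=1$ satisfies $\sup|\nabla_1u_\e|\ge2\theta\log(1/\e)$.
\end{prop}

This is proved in Section \ref{sec-grad}, which plays no part in the proof of Theorem \ref{main}. We do not reprove the Schauder theory or the long time existence that \cite{CCM} builds on the kernel and gradient bounds.

\section{Stability of the heat kernel in the Riemannian limit}

\subsection{The lifted kernel}
Let $\free$ be the free nilpotent Lie algebra of step $r$ on $n$ generators $Y_1,\dots,Y_n$. Let $F$ be its simply connected group, identified with $\free$ and carrying a fixed Lebesgue measure $dy$. It is a Carnot group, with dilations $\delta_\lambda$ and homogeneous dimension $Q$. The distance $\rho(y)$ from $0$ to $y$ defined by $Y_1,\dots,Y_n$ is continuous and satisfies
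\[
\rho(yz)\le\rho(y)+\rho(z),\quad\rho(y^{-1})=\rho(y),\quad
\rho(\delta_\lambda y)=\lambda\rho(y),\quad|y|\le C(1+\rho(y))^r .
\]
For $a>0$ define the Gaussian
\[
E_a(y,t)=t^{-Q/2}e^{-a\rho(y)^2/t}.
\]
By homogeneity, its integrals over $F$ and over $\{\rho<\sqrt t\}$ are finite, positive and independent of $t$.

The heat kernel $h$ of $\p_t-\sum_iY_i^2$ is smooth for $t>0$, has integral $1$, and satisfies $h(y,t)=t^{-Q/2}h(\delta_{1/\sqrt t}\,y,1)$ \cite{Fo}. By \cite[Theorems IV.4.2 and IV.4.3]{VSC}, there are a constant $\kappa=\kappa(n,r)$ and, for every multi-index $J$, a constant $C_J$ such that
\begin{equation}\label{classical}
h(y,1)\ge\kappa^{-1}e^{-\kappa\rho(y)^2},\qquad|Y_Jh(y,1)|\le C_Je^{-\rho(y)^2/\kappa}.
\end{equation}

Since $\free$ is free, the generators can be sent to any $n$ elements of a nilpotent Lie algebra of step at most $r$ by a unique homomorphism. In exponential coordinates this linear map is also a group homomorphism. We use two such maps:
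\[
T_A:F\to F,\quad T_AY_i=\sum_j(A^{1/2})_{ij}Y_j,
\qquad\qquad
\pi_\e:F\to G,\quad\pi_\e Y_i=X_i^\e .
\]
The map $T_A$ is an automorphism which commutes with the dilations and depends smoothly on $A>0$. Set
\[
H_A(y,t)=|\det T_A|^{-1}\,h(T_A^{-1}y,t).
\]
Then $H_A$ has integral $1$ and scales like $h$. Since $\sum_i(T_AY_i)^2=\sum_{i,j}a_{ij}Y_iY_j$, it solves
\begin{equation}\label{HA}
\p_tH_A=\sum_{i,j}a_{ij}Y_iY_jH_A .
\end{equation}

\begin{lemma}\label{lifted}
Let $a=1/(2\kappa\Lambda)$ and $b=\kappa\Lambda$. For $A,A'\in M_\Lambda$ and $I\in\{1,\dots,n\}^k$,
\begin{gather*}
H_A\ge C^{-1}E_b,\qquad|\p_t^sY_IH_A|\le C_{s,k}\,t^{-s-k/2}E_a,\\
|\p_t^sY_I(H_A-H_{A'})|\le C_{s,k}\|A-A'\|\,t^{-s-k/2}E_a ,
\end{gather*}
where $C$ depends only on $n,r,\Lambda$, and $C_{s,k}$ also on $s,k$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. The map $T_A$ sends a curve with control $\alpha$ to one with control $A^{1/2}\alpha$, so
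\[
\Lambda^{-1/2}\rho(y)\le\rho(T_A^{-1}y)\le\Lambda^{1/2}\rho(y).
\]
With \eqref{classical} and the compactness of $M_\Lambda$, this gives the lower bound.

In exponential coordinates the $Y_i$ have polynomial coefficients. Conversely, each coordinate derivative is a combination of the $Y_J$ with polynomial coefficients. Hence, by \eqref{HA} and the chain rule, $\p_t^sY_IH_A(y,1)$ and its first derivatives in $A$ are finite sums of terms
\[
c(A)\,p(y)\,(Y_Jh)(T_A^{-1}y,1),
\]
with $c$ smooth and $p$ a polynomial. On $M_\Lambda$ each term is at most a constant times $|p(y)|e^{-2a\rho(y)^2}$, hence at most a constant times $e^{-a\rho(y)^2}$. This is the second bound. The third follows from the mean value theorem, since $M_\Lambda$ is convex.
\end{proof}

In particular the functions $\p_t^sY_IH_A(\cdot,t)$, for fixed $s,I$ and for $A\in M_\Lambda$, $t\in[t_0,t_1]$, form a bounded subset of the Schwartz space of $\free$.

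\subsection{Projection to $G$}
Write each $X_i$ as a Lie polynomial in $X_1,\dots,X_m$, and let $\iota X_i$ be the same polynomial in $Y_1,\dots,Y_m$. This defines a linear map $\iota:\lie\to\free$ with $\pi_\e\iota=\Id$ for every $\e$. Put $N=\ker\pi_0$ and write $(x,v)$ for the point $\iota x+v$ of $\free=\iota\lie\oplus N$. Normalize $dv$ so that $dy=dx\,dv$.

Since $\pi_\e(x,v)=x+\pi_\e v$, the integral of a continuous, rapidly decreasing $f$ over the fibre $\pi_\e^{-1}(x)$ is
\begin{equation}\label{P}
P_\e f(x)=\int_Nf(x-\pi_\e v,v)\,dv .
\end{equation}
The operator $P_\e$ preserves inequalities. The function $P_\e f$ is continuous, and by Fubini's theorem it is characterized by
\begin{equation}\label{dual}
\int_G\phi\,P_\e f\,dx=\int_F(\phi\circ\pi_\e)\,f\,dy\qquad\text{for all bounded Borel }\phi .
\end{equation}
As $\pi_\e$ is a homomorphism and both measures are right-invariant, \eqref{dual} gives the first of the identities
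\begin{equation}\label{inter}
P_\e[f(\cdot\,z)](x)=(P_\e f)(x\,\pi_\e z),\qquad P_\e Y_if=X_i^\e P_\e f .
\end{equation}
The second holds for Schwartz $f$, by differentiating the first in $z$.

By \eqref{HA} and \eqref{inter}, $P_\e H_A$ is a smooth solution of $L_{\e,A}u=0$. By \eqref{dual} and scaling, for $\phi\in C_c(G)$,
\[
\int_G\phi(xz^{-1})P_\e H_A(z,t)\,dz=\int_F\phi\big(x\,(\pi_\e\delta_{\sqrt t}\,y)^{-1}\big)H_A(y,1)\,dy .
\]
This is bounded, and tends to $\phi(x)$ uniformly as $t\to0$. Therefore $\G_{\e,A}=P_\e H_A$, and
\begin{equation}\label{rep}
\p_t^sX_I^\e\G_{\e,A}=P_\e\big(\p_t^sY_IH_A\big).
\end{equation}

Finally, $\pi_\e$ maps the curve in $F$ that starts at $0$ with control $\alpha$ to the curve in $G$ that starts at $0$ with the same control. Hence
\begin{equation}\label{dist}
d_\e(x,x')=\inf\{\rho(z):x\,\pi_\e z=x'\}.
\end{equation}

\begin{lemma}\label{project}
For every $a>0$ there is $C=C(n,r,a)$ such that for all $\e\ge0$, $x\in G$ and $t>0$,
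\[
C^{-1}\frac{e^{-4a\,d_\e(x,0)^2/t}}{|B_\e(0,\sqrt t)|}\le P_\e E_a(x,t)\le
C\frac{e^{-a\,d_\e(x,0)^2/(3t)}}{|B_\e(0,\sqrt t)|}.
\]
\end{lemma}

\begin{proof}
Fix $\e$ and $t$, and write $\Phi_a=P_\e E_a(\cdot,t)$ and $V=|B_\e(0,\sqrt t)|$. The triangle inequality gives $\rho(y)^2\le2\rho(yz)^2+2\rho(z)^2$, that is,
\[
E_{2a}(yz,t)\le e^{2a\rho(z)^2/t}E_a(y,t).
\]
Apply $P_\e$ in $y$, using \eqref{inter}, and minimize over $z$, using \eqref{dist}. We obtain
\begin{equation}\label{key}
\Phi_{2a}(x')\le e^{2a\,d_\e(x,x')^2/t}\,\Phi_a(x)\qquad\text{for all }x,x'\in G .
\end{equation}

Integrate \eqref{key} in $x'$ over $B_\e(0,\sqrt t)$. This ball contains the image of $\{\rho<\sqrt t\}$, and on it $d_\e(x,x')^2\le2d_\e(x,0)^2+2t$. So by \eqref{dual},
\[
\int_{\{\rho<\sqrt t\}}E_{2a}\,dy\le\int_{B_\e(0,\sqrt t)}\Phi_{2a}\,dx'\le V\,e^{4a}\,e^{4a\,d_\e(x,0)^2/t}\,\Phi_a(x).
\]
This is the lower bound.

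Integrate \eqref{key} instead in $x$ over $B_\e(x',\sqrt t)$, which also has measure $V$:
\[
V\,\Phi_{2a}(x')\le e^{2a}\int_G\Phi_a\,dx=e^{2a}\int_FE_a\,dy .
\]
On the fibre over $x'$ we have $\rho\ge d_\e(x',0)$, and so
\[
\Phi_{3a}(x')\le e^{-a\,d_\e(x',0)^2/t}\,\Phi_{2a}(x')\le CV^{-1}e^{-a\,d_\e(x',0)^2/t}.
\]
Replacing $a$ by $a/3$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $P_\e$ to the three inequalities of Lemma \ref{lifted}. By \eqref{rep} and Lemma \ref{project}, the results are \eqref{two}, \eqref{der} and \eqref{lip}.

Now let $0\le\e\le1$ and $t\in[t_0,t_1]$, and put $f=\p_t^sY_IH_A(\cdot,t)$. The linear map $\pi_\e|_N$ is polynomial in $\e$ and vanishes at $\e=0$, so $|\pi_\e v|\le C_G\,\e|v|$ on $N$. By \eqref{P} and the mean value theorem,
\[
\sup_G|P_\e f-P_0f|\le C_G\,\e\int_N|v|\,\sup_x|D_xf(x,v)|\,dv\le C'\e ,
\]
because $f$ ranges over a bounded set of Schwartz functions. In view of \eqref{rep}, this is \eqref{conv}.

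For the domination, note that $d_1\le d_\e\le d_0$. Thus \eqref{der} yields
\begin{equation}\label{dom}
|\p_t^sX_I^\e\G_{\e,A}(x,t)|\le C_{s,k}\,t^{-s-k/2}\,\frac{e^{-d_1(x,0)^2/(Ct)}}{|B_0(0,\sqrt t)|}.
\end{equation}
By the lower bound in \eqref{two}, for $t\in[t_0,t_1]$ the right side is at most a constant times the integrable function $\G_{1,\Id}(x,C^2t_1)$.
\end{proof}

\begin{rmrk}
Since $|B_0(0,\sqrt t)|$ is a constant times a power of $t$, the right side of \eqref{dom} tends to $0$ as $t\to0$, uniformly away from $x=0$. So, with the kernels extended by zero to $t\le0$, the convergence is uniform on compact subsets of $(G\times\mathbb R)\setminus\{(0,0)\}$.

Uniform doubling is a by-product of the proof. Integrating the lower bound in \eqref{two} over $B_\e(0,2\sqrt t)$ gives $|B_\e(0,2\sqrt t)|\le Ce^{4C}|B_\e(0,\sqrt t)|$.
\end{rmrk}

\section{Gradient estimates}\label{sec-grad}

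In this section $G$ has step two, so that $xz=x+z+\frac12[x,z]$.

\subsection{Comparison and linear barriers}
The equation in \eqref{flow} reads
\[
\p_tu=\sum_{i,j}b_{ij}(\nabla_\e u)X_i^\e X_j^\e u,\qquad
b_{ij}(\xi)=\frac1{\sqrt{1+|\xi|^2}}\Big(\delta_{ij}-\frac{\xi_i\xi_j}{1+|\xi|^2}\Big).
\]
The matrix $(b_{ij}(\xi))$ is symmetric, with eigenvalues in $[(1+|\xi|^2)^{-3/2},1]$.

On a bounded cylinder, a subsolution $w$ lies below a supersolution $u$ if it does so on the parabolic boundary. Indeed, let $\eta>0$ and suppose $w-u-\eta t$ has a positive maximum over $t\le T'<T$. At that point $\nabla_\e w=\nabla_\e u$, $\sum b_{ij}X_i^\e X_j^\e(w-u)\le0$ and $\p_t(w-u)\ge\eta$, which is impossible.

The flow lines of a left-invariant field $Z$ are affine in the parameter. Hence $Z^2\ell=0$ for every affine function $\ell$, and the matrix $(X_i^\e X_j^\e\ell)$ is antisymmetric. So affine functions are stationary solutions, as observed in \cite{CC09} and \cite[Lemma 3.3]{CCM}.

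\subsection{Uniformly convex domains}
We use the classical bounded slope argument, for which see \cite{PSTV} in a Heisenberg setting.

\begin{proof}[Proof of Proposition \ref{gradient}{\rm(i)}]
Let $x_0\in\p\Om$ and let $\nu$ be the inner unit normal at $x_0$ of the enclosing ball. Then $|x-x_0|^2\le2R\,\nu\cdot(x-x_0)$ on $\bar\Om$. With $M=\sup\|D^2\varphi\|$, Taylor's formula shows that $\varphi$ lies between the affine functions
\[
\varphi(x_0)+\big(D\varphi(x_0)\pm MR\,\nu\big)\cdot(x-x_0).
\]
By comparison, so does $u=u_\e$. Thus, with $K=\sup|D\varphi|+MR$, we have $|u(z',t)-u(z,t)|\le K|z'-z|$ for $z,z'\in\bar\Om$ whenever $t=0$ or one of $z,z'$ lies on $\p\Om$.

Given $x,x'\in\Om$, put $g=x'x^{-1}$. The group law gives $|gz-z|\le C|x'-x|$ for $z\in\bar\Om$. The functions $u(gz,t)$ and $u(z,t)$ solve the same equation over $\Om\cap g^{-1}\Om$, and differ by at most $CK|x'-x|$ on the parabolic boundary. By comparison the same holds inside. Taking $z=x$ shows that $u(\cdot,t)$ has Euclidean Lipschitz constant at most $CK$, which bounds $\nabla_1u$.
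\end{proof}

\subsection{A flat characteristic boundary point}
The barrier in \cite[Section 3.3]{CCM} contains a parameter that depends on $\e$, because a supporting plane may be characteristic. The following example shows that this loss is real. For the linear counterpart see \cite{Je} and \cite{AT}.

\begin{proof}[Proof of Proposition \ref{gradient}{\rm(ii)}]
Let $X_1=\p_1-\frac{x_2}2\p_3$, $X_2=\p_2+\frac{x_1}2\p_3$, $X_3=\p_3$ and $\varphi=x_1^2+x_2^2$. Take a smooth bounded convex $\Om$ with
\[
\{x_3>0,\ \varphi+x_3<1\}\subset\Om\subset\{x_3>0\}.
\]
Put $q=\e^2+\varphi+x_3$ and $\psi=-x_3\log q$. On $\bar\Om$, with constants independent of $\e\in(0,1]$,
\[
0\le x_3\le q\le C,\qquad|\nabla_\e x_3|+|\nabla_\e q|\le C\sqrt q,\qquad|X_i^\e X_j^\e q|\le C .
\]
It follows that $|\psi|+|\nabla_\e\psi|\le C$ and
\[
X_i^\e X_j^\e\psi=-(X_i^\e X_j^\e x_3)\log q+O(1),
\]
where the logarithmic term is antisymmetric in $i,j$.

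Let $w=\varphi+\theta t\psi$, with $0<\theta\le1$ and $0\le t<1$. Then $|\nabla_\e w|\le C$, so $c\,\Id\le(b_{ij}(\nabla_\e w))\le\Id$ with $c>0$ independent of $\e$ and $\theta$. Since $(X_i^\e X_j^\e\varphi)=\mathrm{diag}(2,2,0)$,
\[
\sum_{i,j}b_{ij}(\nabla_\e w)X_i^\e X_j^\e w-\p_tw\ge4c-C\theta>0
\]
for a small $\theta$ independent of $\e$. Thus $w$ is a subsolution.

At each point of $\p\Om$ either $x_3=0$ or $q\ge1$, so $w\le\varphi$ on the parabolic boundary. By comparison $u_\e\ge w$. In particular $u_\e(0,t)=0$, while
\[
u_\e\big((0,0,x_3),t\big)\ge-\theta t\,x_3\log(\e^2+x_3)\qquad\text{for }0<x_3<1 .
\]
Divide by $x_3$, and let $x_3\to0$ and $t\to1$. The mean value theorem gives $\sup|X_3u_\e|\ge2\theta\log(1/\e)$.
\end{proof}

\end{document}
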